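\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\bb}{\mathbb}
\newcommand{\fl}[1]{\lfloor #1\rfloor_n}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short construction of parabolic moduli]{A short construction of moduli of
parabolic sheaves\\ on a polarized logarithmic scheme}
\author{Claude}
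\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give simpler proofs of Talpo's existence theorems for moduli of parabolic sheaves on a
polarized log scheme, with fixed denominators and with arbitrary rational weights. The main
point is that, when stability is preserved by pullback, one equality of Hilbert polynomials
decides whether a semi-stable sheaf has denominators dividing $n$. The proofs work in every
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives shorter proofs of the two main theorems of Talpo (\cite{talpo}) on moduli of
parabolic sheaves.

Moduli spaces of parabolic bundles were constructed on curves by Mehta and Seshadri
(\cite{ms}), and on smooth varieties with a divisor by Maruyama and Yokogawa (\cite{my}). Borne
and Vistoli (\cite{bv}) defined parabolic sheaves on any log scheme and identified them with
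sheaves on root stacks. Talpo combined this identification with Nironi's moduli theory for
sheaves on Deligne--Mumford stacks (\cite{nironi}), and obtained the following result when the
root stack is Deligne--Mumford.

\begin{thmA}[fixed denominators]
Let $X$ be a polarized log scheme over a field $k$, with chart $P\to\Div(X)$, let
$P\subseteq Q$ be a Kummer extension of sharp fine saturated monoids, and let
$H\in\bb{Q}[x]$.

Semi-stable parabolic sheaves with weights in $Q$ and Hilbert polynomial $H$ form an Artin
stack $\mc{M}^{ss}_H$ of finite type over $k$. It has an adequate moduli space $M^{ss}_H$, good
in characteristic $0$, which is a projective scheme. The stable sheaves form an open substack
$\mc{M}^s_H$. This is a $\bb{G}_m$-gerbe over an open subscheme of $M^{ss}_H$, which is its
coarse moduli space.
\end{thmA}

Talpo then let the denominators vary. If $P$ is simplicial there is a Kummer extension
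$P\subseteq\bb{N}^r$, and parabolic sheaves with rational weights are sheaves on the limit of
the root stacks attached to the monoids $\frac1n\bb{N}^r$. His theorem, proved in \cite{talpo}
in characteristic $0$, is the following.

\begin{thmB}[rational weights]
Let $X$ be a polarized log scheme over $k$ whose chart $P$ is simplicial.
\begin{enumerate}
\item[(i)] Semi-stable parabolic sheaves with rational weights form an Artin stack
$\mc{M}^{ss}$, locally of finite type over $k$, and the stable ones form an open substack
$\mc{M}^s$.
\item[(ii)] Write $\mc{M}^{ss}=\bigsqcup_h\mc{M}^{ss}_h$ according to the reduced Hilbert
polynomial $h$. Suppose that pullback between the above root stacks preserves stability for
sheaves with a given $h$. Then $\mc{M}^{ss}_h$ has an adequate moduli space $M^{ss}_h$, good in
characteristic $0$, which is a disjoint union of projective schemes. The stable locus
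$\mc{M}^s_h$ is a $\bb{G}_m$-gerbe over an open subscheme of $M^{ss}_h$, which is its coarse
moduli space. If the hypothesis holds for every $h$, the same conclusions hold for
$\mc{M}^{ss}$ and $\mc{M}^s$.
\item[(iii)] The hypothesis of \textup{(ii)} holds for torsion-free sheaves
($\deg h=\dim X$) if the log structure is generically trivial.
\end{enumerate}
\end{thmB}

The crux of Theorem B is that the sheaves with denominator $n$ form a \emph{closed} substack.
To prove it, \cite{talpo} classifies the stable sheaves whose pullback is not stable, computes
the stable factors of these pullbacks, deduces that the maps between the moduli spaces are
injective and hence finite, and lifts finiteness to the stacks by a theorem of Alper. We
replace this whole chain by Proposition \ref{numerical}: a semi-stable sheaf has denominator
$n$ exactly when rounding its indices down to $\frac1n\bb{Z}^r$ leaves its Hilbert polynomial
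unchanged. This condition is locally constant in families, and its proof involves no moduli
space. The passage from Theorem A to Theorem B then rests on two short propositions.

We also prove Theorem A without Nironi's theory. The sum of finitely many pieces of a parabolic
sheaf is a module over a coherent sheaf of algebras on $X$, and this module determines the
sheaf. Simpson's method (\cite{simpson}) can therefore be run on the scheme $X$, and no Quot
schemes, regularity or boundedness on stacks are needed. This is why the restrictions on the
characteristic disappear.

No result of \cite{talpo} or \cite{nironi} is assumed, but several ideas are borrowed. The
averaging formula \eqref{average}, its use in Proposition \ref{levels}(a) and in
\eqref{dichotomy}, and the openness of the substacks $\mc{M}_n$ are Talpo's, in other notation.
Writing the parabolic Hilbert polynomial as an integral goes back to \cite{my}. The equivalence
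in Lemma \ref{morita} appears, for Deligne--Mumford stacks in characteristic $0$, in
\cite[Section 2]{ac}, and Lieblich noted that such an equivalence brings twisted sheaves within
Simpson's theory (\cite[Section 2.3]{lieblich}). The rest of Section \ref{fixed} adapts the
argument of Simpson and Le Potier, as presented in \cite[Section 4.4]{hl}. We give it in full
because Simpson's theorem on modules yields only a quasi-projective scheme. As far as we know,
Proposition \ref{numerical} and the rescaling argument for Proposition \ref{levels}(b) are new.

\subsection*{Description of contents}
Section \ref{prelim} recalls the definitions. Section \ref{fixed} proves Theorem A. Section
\ref{rational} proves Theorem B, and uses from Section \ref{fixed} only the statement of
Theorem A.

\subsection*{Notations and conventions}
Schemes are over $k$, and $X_T=X\times_kT$. Stability, and hypotheses about it, refer to
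sheaves on $X_K$ for algebraically closed extensions $K$ of $k$. Polynomials are ordered by
their values at large arguments. The symbols $(\leq)$ and $(\geq)$ are weak inequalities for
semi-stability and strict ones for stability.

\section{Parabolic sheaves, root stacks and stability}\label{prelim}

\subsection{Parabolic sheaves and root stacks}

A \emph{polarized log scheme} is a projective fine saturated log scheme $X$ with a very ample
sheaf $\mc{O}_X(1)$ and a global chart $P\to\Div(X)$. The chart is a symmetric monoidal functor
$u\mapsto(L_u,s_u)$ to line bundles with a section.

Let $Q$ be a sharp fine saturated Kummer extension of $P$, or the rational cone $P_{\bb{Q}}$.
Order $Q^{\rm gp}$ by setting $a\leq b$ if $b-a\in Q$. A \emph{parabolic sheaf} on $X_T$ with
weights in $Q$ is a functor $a\mapsto E_a$ from $Q^{\rm gp}$ to $\QCoh(X_T)$, together with
isomorphisms $E_{a+u}\simeq E_a\otimes L_u$ for $u\in P^{\rm gp}$. These must be natural in $a$
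and compatible with addition in $u$, and for $u\in P$ they must identify $E_a\to E_{a+u}$ with
multiplication by $s_u$. The $E_a$ are the \emph{pieces} of $E$. Kernels and cokernels are
computed piece by piece.

Let $\pi\colon\sqrt[Q]{X}\to X$ be the root stack (the infinite root stack if $Q=P_{\bb{Q}}$),
with its universal line bundles $\Lambda_a$, $a\in Q^{\rm gp}$. We use three facts.
\begin{enumerate}
\item[(R1)] The rule $E_a=\pi_*(E\otimes\Lambda_a)$ identifies quasi-coherent sheaves on
$\sqrt[Q]{X}\times_kT$ with parabolic sheaves on $X_T$ (\cite[Theorem 6.1]{bv},
\cite[Theorem 7.3]{tv}).
\item[(R2)] Locally on $X$, where the $L_u$ are trivial, the root stack is the quotient stack
of $Y=X\times_{\Spec k[P]}\Spec k[Q]$ by the Cartier dual of $Q^{\rm gp}/P^{\rm gp}$
(\cite[Section 4]{bv}, \cite[Section 3]{tv}).
\item[(R3)] For $T$ affine, every finitely presented sheaf on the infinite root stack of $X_T$
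is pulled back from a finitely presented sheaf on the root stack of some $\frac1nP$
(\cite[Proposition 6.1]{tv}).
\end{enumerate}
By (R2), a sheaf is locally a $Q^{\rm gp}/P^{\rm gp}$-graded $\mc{O}_Y$-module whose
homogeneous components are its pieces, and $\pi_*$ extracts the component of degree $0$. Hence
$\pi_*$ is exact and commutes with direct sums and base change, and $E$ is flat over $T$ if and
only if its pieces are. If $Q$ is finitely generated then $Y\to X$ is finite, so $E$ is
finitely presented if and only if its pieces are. A \emph{family} over $T$ is a finitely
presented parabolic sheaf on $X_T$ that is flat over $T$.

\subsection{Stability}\label{stability}

We write the Hilbert polynomial of a $d$-dimensional coherent sheaf $F$ on $X_K$ as
\[
\chi(F)=\alpha(F)\Bigl(\frac{x^d}{d!}+\mu(F)\frac{x^{d-1}}{(d-1)!}+\cdots\Bigr).
\]
The positive integer $\alpha(F)$ is the \emph{multiplicity}, $\mu(F)$ is the \emph{slope} (for
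$d\geq1$), and $p(F)=\chi(F)/\alpha(F)$ is the \emph{reduced Hilbert polynomial}.

Let $Q$ be finitely generated, with indecomposable elements $q_i$, and let $d_i$ be the order
of $q_i$ in $Q^{\rm gp}/P^{\rm gp}$. As in \cite{talpo}, the Hilbert polynomial of a finitely
presented parabolic sheaf $E$ on $X_K$ is that of
\begin{equation}\label{U}
U(E)=\bigoplus_{1\leq a_i\leq d_i}E_{-\sum a_iq_i}.
\end{equation}
The indices in this sum meet every class modulo $P^{\rm gp}$. So every piece of $E$ is a twist
of a summand of $U(E)$ by a line bundle.

We use the same terms for parabolic sheaves and for coherent modules over a coherent
$\mc{O}_X$-algebra. A non-zero object $E$ is \emph{pure} if the Hilbert polynomials of its
non-zero subobjects all have the same degree $d$. This means that its non-zero pieces (or its
underlying sheaf) are pure of dimension $d$, because the sections with support of dimension
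less than $d$ form a subobject. It is \emph{(semi-)stable} if it is pure and
$p(G)\,(\leq)\,p(E)$ for all $0\neq G\subsetneq E$. A family is (semi-)stable if its geometric
fibers are.

The usual formal properties hold, with the usual proofs (\cite[1.2.7, 1.3.4, 1.5.2]{hl},
\cite[Section 3]{simpson}). Pure objects have Harder--Narasimhan filtrations and semi-stable
ones have Jordan--H\"older filtrations. Moreover, by considering the image one sees that:
\begin{enumerate}
\item[(S)] if $F\to E$ is a non-zero map of semi-stable objects then $p(F)\leq p(E)$, and if
equality holds and $E$ is stable then the map is surjective.
\end{enumerate}

\section{Moduli with fixed denominators}\label{fixed}

In this section $Q$ is finitely generated. We may assume that $H$ is the Hilbert polynomial of
a non-zero sheaf. Let $d$, $\alpha$, $\mu$ be its degree, multiplicity and slope, and let
$h=H/\alpha$. For sheaves of dimension less than $d$ we now set $\alpha(F)=0$.

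\subsection{From parabolic sheaves to modules}

Put $\mc{E}=\bigoplus_{1\leq a_i\leq d_i}\Lambda_{\sum a_iq_i}$ and
$\mc{A}=\pi_*\mc{E}nd(\mc{E})$, a coherent $\mc{O}_X$-algebra. By (R1),
$U(E)=\pi_*\mc{H}om(\mc{E},E)$, which is a right $\mc{A}$-module.

\begin{lemma}\label{morita}
The functor $U$ is an equivalence from parabolic sheaves on $X_T$ to quasi-coherent right
$\mc{A}_T$-modules. It commutes with base change, and it preserves and reflects finite
presentation over $\mc{O}_{X_T}$ and flatness over $T$.
\end{lemma}

\begin{proof}
Over an affine open subset of $X_T$, the functor $\Hom(\mc{E},-)=\Gamma(U(-))$ is exact,
commutes with direct sums, and kills no non-zero object. So $\mc{E}$ is a compact projective
generator there, and $U$ is an equivalence by Morita's theorem. Both sides are Zariski stacks,
so $U$ is an equivalence globally. The other assertions hold because they can be checked on the
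pieces.
\end{proof}

From now on a \emph{module} is a right $\mc{A}$-module that is coherent as a sheaf. The lemma
identifies $\mc{M}^{ss}_H$ and $\mc{M}^s_H$ with the stacks of semi-stable and of stable
modules with Hilbert polynomial $H$.

\subsection{Semi-stability and global sections}

We need three classical results on ordinary sheaves of dimension $d\geq1$ on the schemes $X_K$.
Here $\mu_{\max}(F)$ is the largest slope of a non-zero subsheaf of the pure sheaf $F$.
\begin{enumerate}
\item[(C1)] The pure sheaves with Hilbert polynomial $H$ and $\mu_{\max}$ at most a given
constant form a bounded family (\cite[Theorem 1.1]{simpson}, \cite[Section 4]{langer1}).
\item[(C2)] The pure $d$-dimensional quotients, of slope at most a given constant, of the
members of a bounded family of $d$-dimensional sheaves form a bounded family
(\cite[Lemma 1.7.9]{hl}). Hence so do the kernels.
\item[(C3)] There is a constant $b_0\geq0$ such that
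$d!\,h^0(F)\leq\alpha(F)\max(0,\mu_{\max}(F)+b_0)^d$ for all pure $d$-dimensional $F$ with
$\alpha(F)\leq\alpha$ (\cite[Theorem 3.3.1]{hl}, \cite[Section 3]{langer2}).
\end{enumerate}

\begin{prop}\label{sections}
For $\ell\gg0$, the following holds for every pure module $F$ with $\chi(F)=H$.
\begin{enumerate}
\item[(a)] If $F$ is semi-stable, then it is $\ell$-regular, and every non-zero submodule $G$
satisfies $h^0(G(\ell))\leq\alpha(G)h(\ell)$, with equality if and only if $p(G)=h$.
\item[(b)] If $F$ is not semi-stable, it has a quotient module $G$ with
$h^0(G(\ell))<\alpha(G)h(\ell)$.
\end{enumerate}
\end{prop}

\begin{proof}
This is trivial for $d=0$, so let $d\geq1$. Choose $e\geq0$ such that $\mc{A}(e)$ is globally
generated.

\emph{Step 1: the underlying sheaf.} Let $G$ be a semi-stable $d$-dimensional module with
$\alpha(G)\leq\alpha$. Let $(G_i)$ be the Harder--Narasimhan filtration for the slope of the
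underlying sheaf, with slopes $\mu_1>\mu_2>\cdots$. If $\mu_i-\mu_{i+1}>e$, then
$\Hom(G_i(-e),G/G_i)=0$, so the map $G_i\otimes\mc{A}\to G/G_i$ vanishes and $G_i$ is a
destabilizing submodule. All the gaps are therefore at most $e$, and
\begin{equation}\label{spread}
\mu_{\max}(G)\leq\mu(G)+\alpha e .
\end{equation}

\emph{Step 2: small slopes.} Put $b=b_0+\alpha e$ and $\nu=\mu-\alpha b-1$. Let $G$ be a pure
$d$-dimensional module with $\alpha(G)\leq\alpha$ and $\mu(G)\leq\nu$, whose
Harder--Narasimhan factors (as a module) have slopes at most $\mu$. The last factor has slope
at most $\nu$. Applying (C3) and \eqref{spread} to the factors gives, for $\ell\geq-\nu$,
\[
d!\,h^0(G(\ell))\leq(\alpha(G)-1)(\ell+\mu+b)^d+(\ell+\nu+b)^d .
\]
The right-hand side minus $d!\,\alpha(G)h(\ell)$ is a polynomial in $\ell$ of degree $d-1$,
with leading coefficient $d(\alpha(G)b+\nu-\mu)<0$. So $h^0(G(\ell))<\alpha(G)h(\ell)$ for
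$\ell\gg0$, uniformly in $G$.

\emph{Step 3: the other slopes.} If a module with Hilbert polynomial $H$ is filtered with
$d$-dimensional factors of slopes greater than $\nu$, then these slopes are at most
$\nu+\alpha(\mu-\nu)$. By \eqref{spread} and (C1), the pure modules with Hilbert polynomial $H$
whose Harder--Narasimhan factors all have slope greater than $\nu$ are therefore bounded as
sheaves. By (C2), so are their last Harder--Narasimhan factors and their saturated submodules
of slope greater than $\nu$. Take $\ell$ so large that every $G$ in these three families is
$\ell$-regular, and that $p(G)(\ell)-h(\ell)$ has the same sign as the polynomial $p(G)-h$.

For (b), let $G$ be the last Harder--Narasimhan factor of $F$, so that $p(G)<h$. Step 2 applies
if $\mu(G)\leq\nu$, and Step 3 applies otherwise.

For (a), $F$ is $\ell$-regular by Step 3, and the two steps give the assertion for saturated
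$G$. If $G$ is strictly contained in its saturation $\bar G$, then $p(G)<p(\bar G)\leq h$ and
$h^0(G(\ell))\leq h^0(\bar G(\ell))\leq\alpha(G)h(\ell)$. If both of the last inequalities were
equalities, then $p(\bar G)=h$, so $\bar G(\ell)$ would be generated by its sections, which all
lie in $G(\ell)$. This contradicts $G\neq\bar G$.
\end{proof}

\subsection{The quotient}

Fix $\ell$ as above with $h(\ell)>0$, and a $k$-vector space $V$ of dimension $\alpha h(\ell)$.
The quotient modules of $V\otimes\mc{A}(-\ell)$ with Hilbert polynomial $H$ form a closed
subscheme $\Quot_{\mc{A}}$ of the ordinary Quot scheme, defined by the condition that the
kernel is a submodule. The pure quotients form an open subscheme (\cite[2.3.1]{hl}). Let $Z$ be
its schematic closure, a projective scheme with an action of $\GL(V)$.

For a geometric point $z=[V_K\otimes\mc{A}(-\ell)\to F]$ of $Z$ and a subspace
$W\subseteq V_K$, let $F_W\subseteq F$ be the image of $W\otimes\mc{A}(-\ell)$. For
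$\ell'\gg0$, the quotients $V_K\otimes H^0(\mc{A}(\ell'-\ell))\to H^0(F(\ell'))$ embed $Z$
equivariantly in a Grassmannian. By the Hilbert--Mumford criterion on the Grassmannian
(\cite[Chapter 4, \S4]{git}, \cite[Proposition 1.14]{simpson}), $z$ is GIT-(semi-)stable for
$\SL(V)$ if and only if, for all $0\neq W\subsetneq V_K$, the image of
$W\otimes H^0(\mc{A}(\ell'-\ell))$ has dimension $(\geq)\ H(\ell')\dim W/\dim V$.

The sheaves $F_W$ and the kernels of the maps $W\otimes\mc{A}(-\ell)\to F_W$ are bounded. So
for $\ell'\gg0$ that dimension is $\chi(F_W)(\ell')$, and the criterion becomes the inequality
of polynomials
\begin{equation}\label{HM}
\dim V\cdot\chi(F_W)\ (\geq)\ \dim W\cdot H\qquad\text{for all }0\neq W\subsetneq V_K.
\end{equation}

\begin{prop}\label{git}
The point $z$ is GIT-(semi-)stable if and only if $F$ is (semi-)stable and
$V_K\to H^0(F(\ell))$ is bijective.
\end{prop}

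The proof uses the following version of \cite[Lemma 1.17]{simpson}.

\begin{lemma}\label{pure}
For every geometric point $z$ of $Z$ there is a map of modules $\varphi\colon F\to\tilde F$,
with kernel of dimension less than $d$, such that $\tilde F$ is pure and $\chi(\tilde F)=H$.
\end{lemma}

\begin{proof}
We may assume that $F$ is not pure. By the definition of $Z$, there is a flat family of modules
$\mc{F}$ over a smooth connected $K$-curve $\Delta$, with fiber $F$ at a point $0$ and with all
other fibers pure. Let $D\subseteq X\times\{0\}$ be the support of the largest subsheaf of $F$
of dimension less than $d$, and let $j$ be the inclusion of its complement in $X_\Delta$.

The closures of the associated points of $\mc{F}$ have dimension $d+1$, so they meet $D$ in
codimension at least $2$. By Grothendieck's finiteness theorem (\cite[\S5.11]{ega}) this
implies that the module $\tilde{\mc{F}}=j_*j^*\mc{F}$ is coherent. It has no
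$\mc{O}_\Delta$-torsion, so it is flat over $\Delta$, and it agrees with $\mc{F}$ away from
$D$. Its fiber $\tilde F$ at $0$ thus has Hilbert polynomial $H$, and $F\to\tilde F$ is an
isomorphism away from $D$. Finally, left exactness of $j_*$ embeds $\tilde F$ in $j_*j^*F$,
which has no non-zero section with support of dimension less than $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{git}]
Suppose that $F$ is semi-stable and $V_K=H^0(F(\ell))$. For $0\neq W\subsetneq V_K$,
Proposition \ref{sections}(a) gives
\[
\dim W\leq h^0(F_W(\ell))\leq\alpha(F_W)h(\ell).
\]
If $\dim W<\alpha(F_W)h(\ell)$, then \eqref{HM} holds strictly, by comparing leading
coefficients. Otherwise $p(F_W)=h$ and $F_W\neq F$, so \eqref{HM} is an equality and $F$ is not
stable. Thus $z$ is GIT-semi-stable, and it is GIT-stable if $F$ is stable. If $F$ is not
stable, take $0\neq G\subsetneq F$ with $p(G)=h$. Then $W=H^0(G(\ell))$ has dimension
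$\alpha(G)h(\ell)$ and $F_W\subseteq G$, so the strict inequality \eqref{HM} fails.

It remains to treat an arbitrary GIT-semi-stable point $z$. The coefficient of $x^d$ in
\eqref{HM} gives $\dim W\leq\alpha(F_W)h(\ell)$ for every $W$. Take $\varphi$ as in Lemma
\ref{pure}, let $G$ be a quotient module of $\tilde F$, and let $W$ be the kernel of
$V_K\to H^0(G(\ell))$. Then $F_W$ maps to zero in $G$, so $\alpha(F_W)\leq\alpha-\alpha(G)$.
Hence
\[
h^0(G(\ell))\geq\dim V-\dim W\geq\alpha(G)h(\ell).
\]
By Proposition \ref{sections}, $\tilde F$ is semi-stable and $\ell$-regular. Taking
$G=\tilde F$ shows that $V_K\to H^0(\tilde F(\ell))$ is injective, hence bijective. As
$\tilde F(\ell)$ is globally generated, $\varphi$ is surjective. It is an isomorphism because
$\chi(F)=\chi(\tilde F)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{git}, the GIT-semi-stable locus $Z^{ss}$ lies in the pure locus, so it is
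an open subscheme of $\Quot_{\mc{A}}$. By regularity and base change, it parametrizes families
$F$ of semi-stable modules with Hilbert polynomial $H$, together with an isomorphism
$V\otimes\mc{O}_T\simeq(\mathrm{pr}_T)_*F(\ell)$. Therefore
\[
\mc{M}^{ss}_H=[Z^{ss}/\GL(V)],\qquad\mc{M}^s_H=[Z^s/\GL(V)].
\]
Scalars act trivially on $Z$, so $\GL(V)$ and $\SL(V)$ have the same invariant functions. The
projective GIT quotient $M^{ss}_H=Z^{ss}/\!/\SL(V)$ is thus an adequate moduli space, good in
characteristic $0$ (\cite[Theorem 9.1.4]{alper2}, \cite[Theorem 13.2]{alper1}).

The stable locus $Z^s$ is the preimage of an open subscheme $M^s_H$, which is its geometric
quotient, and the action on $Z^s$ is proper (\cite[Theorem 1.10, Corollary 2.5]{git}). By (S),
a stable module has only scalar endomorphisms, so its stabilizer group scheme in $\PGL(V)$ is
trivial. Hence $\PGL(V)$ acts freely and $Z^s\to M^s_H$ is a $\PGL(V)$-torsor
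(\cite[Proposition 0.9]{git}). It follows that $\mc{M}^s_H\to M^s_H$ is a $\bb{G}_m$-gerbe, and
in particular a coarse moduli space.
\end{proof}

\section{Moduli with arbitrary rational weights}\label{rational}

Now let $P$ be \emph{simplicial}: it is sharp, fine and saturated, and the extremal rays of
$P_{\bb{Q}}$ are linearly independent. Dividing generators of these rays by suitable integers
gives a Kummer extension $P\subseteq\bb{N}^r$. Talpo takes the smallest one; any will do. We
fix it, and write $d_i$ for the order of the $i$-th basis vector in $\bb{Z}^r/P^{\rm gp}$. In
this section a \emph{sheaf} is a parabolic sheaf with weights in $P_{\bb{Q}}$, so its pieces
are indexed by $\bb{Q}^r$ with the product order.

\subsection{Parabolic sheaves as step functions}

If $f\colon\bb{Q}^r\to\bb{Q}^r$ preserves the order and commutes with translation by
$\bb{Z}^r$, then $(E\circ f)_a=E_{f(a)}$ defines an exact functor $E\mapsto E\circ f$ on
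sheaves, which commutes with base change. Fix $n\geq1$, and let $\fl a$ be the largest element
of $\frac1n\bb{Z}^r$ that is at most $a$. For rational $c\in[0,\frac1n)^r$ we obtain exact
functors $S_c$, given by
\[
(S_cE)_a=E_{\fl a+c},
\]
and a natural map $\varepsilon\colon S_0E\to E$. We say that $E$ \emph{has level $n$} if
$\varepsilon$ is an isomorphism. In that case $S_cE=E$ for all $c$, and $E$ also has level $m$
for every multiple $m$ of $n$. Every $S_cE$ has level $n$.

By (R1) and the projection formula, pushforward to the root stack of $\frac1n\bb{N}^r$ is
restriction of the indices to $\frac1n\bb{Z}^r$. Pullback is its left adjoint, so it sends $F$
to $a\mapsto F_{\fl a}$. Thus pullback identifies parabolic sheaves with weights in
$\frac1n\bb{N}^r$ with sheaves of level $n$, and pullback between finite root stacks becomes an
inclusion. By (R3), over an affine base a sheaf is finitely presented exactly when it has some
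level and its pieces are finitely presented. From now on all sheaves and subsheaves are of this
kind.

For a sheaf $E$ on $X_K$ define, by integrating a step function,
\[
\chi(E)=\int_B\chi(E_a)\,da,\qquad B=[-d_1,0)\times\dots\times[-d_r,0).
\]
This is additive in exact sequences, and it vanishes only for $E=0$. The generators of
$\frac1n\bb{N}^r$ have orders $nd_i$ modulo $P^{\rm gp}$, so for this monoid the sum \eqref{U}
runs over $B\cap\frac1n\bb{Z}^r$. Hence if $E$ has level $n$, its Hilbert polynomial in the
sense of \ref{stability} is $n^r\chi(E)$. The reduced polynomial $p(E)$ is therefore the same
at all levels, and is the one used in \cite{talpo}.

Purity and (semi-)stability are defined from $\chi$ as before, and (S) still holds. A sheaf of
level $n$ is \emph{$n$-(semi-)stable} if it is (semi-)stable with weights in $\frac1n\bb{N}^r$,
that is, when only subsheaves of level $n$ are tested. We will use Harder--Narasimhan and
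Jordan--H\"older filtrations only at a fixed level.

If $G$ has level $m$, with $n\mid m$, then grouping the points of $B\cap\frac1m\bb{Z}^r$ modulo
$\frac1n\bb{Z}^r$ gives
\begin{equation}\label{average}
\chi(G)=\frac1{|C|}\sum_{c\in C}\chi(S_cG),\qquad
C=\tfrac1m\bb{Z}^r\cap[0,\tfrac1n)^r.
\end{equation}

\subsection{(Semi-)stability and change of level}

\begin{prop}\label{levels}
Let $F$ be a sheaf of level $n$ on $X_K$.
\begin{enumerate}
\item[(a)] $F$ is semi-stable if and only if it is $n$-semi-stable.
\item[(b)] $F$ is stable if and only if it is $2n$-stable.
\item[(c)] If the log structure is generically trivial and $F$ is pure of dimension $\dim X$,
then $F$ is stable if and only if it is $n$-stable.
\end{enumerate}
\end{prop}

\begin{proof}
The ``only if'' parts are clear. Let $F$ be pure and let $0\neq G\subseteq F$ have level $m$,
with $n\mid m$. The $S_cG$, for $c\in C$, are subsheaves of $S_cF=F$ of level $n$. They
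increase with $c$, and $S_0G\subseteq G$. By \eqref{average}, $p(G)$ is a mean, with positive
weights, of the $p(S_cG)$ for which $S_cG\neq0$. This proves (a).

In (b) and (c) the sheaf $F$ is $n$-stable. Suppose that $p(G)=p(F)$. Then the same mean shows
that
\begin{equation}\label{dichotomy}
S_cG=0\quad\text{or}\quad S_cG=F\qquad\text{for every }c\in C.
\end{equation}
It suffices to prove that $S_0G\neq0$, since then $F=S_0G\subseteq G$.

In case (c), all maps $G_a\to G_b$ are isomorphisms on the dense open subset where the log
structure is trivial. There $S_0G=G$, and $G$ does not vanish there because it has dimension
$\dim X$.

In case (b) we rescale $G$ to level $2n$. Put $\gamma=\frac1n-\frac1m$. Let $f$ be the map
that, in each coordinate and for each integer $i$, sends $[\frac in,\frac in+\frac1{2n})$ to
$\frac in$ and $[\frac in+\frac1{2n},\frac{i+1}n)$ to $\frac in+\gamma$. Then $G'=G\circ f$ is
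a subsheaf of $F\circ f=F$ of level $2n$, and
\[
S_{\delta/2n}G'=S_{\gamma\delta}G\qquad\text{for }\delta\in\{0,1\}^r .
\]
Each of these sheaves is $0$ or $F$. The one for $\delta=(1,\dots,1)$ is the largest of the
$S_cG$, so it is $F$. By \eqref{average}, $G'\neq0$ and $p(G')=p(F)$. Since $F$ is $2n$-stable,
$G'=F$, and so $S_0G=S_0G'=F$.
\end{proof}

Consequently the hypothesis of Theorem B(ii) can be stated as follows:
\begin{enumerate}
\item[$(*_h)$] for every $n$, each $n$-stable sheaf with reduced Hilbert polynomial $h$ is
stable.
\end{enumerate}

\begin{prop}\label{numerical}
Assume $(*_h)$, and let $E$ be a semi-stable sheaf on $X_K$ with $p(E)=h$. Then $E$ has level
$n$ if and only if $\chi(S_0E)=\chi(E)$.
\end{prop}

\begin{proof}
One direction is clear. Suppose that $F=S_0E$ satisfies $\chi(F)=\chi(E)$, and let $N$ be the
kernel of $\varepsilon\colon F\to E$. It is enough to show that $N=0$, because the cokernel
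then has $\chi=0$. The functor $S_0$ is exact and $S_0\varepsilon$ is an isomorphism, so
$S_0N=0$. Hence \emph{$N$ has no non-zero subsheaf or quotient of level $n$}.

The sheaf $F$ is pure, since its pieces are pieces of $E$. Let $G$ be the first step of its
Harder--Narasimhan filtration at level $n$. It is semi-stable by Proposition \ref{levels}(a),
and it maps non-trivially to $E$ because $G\not\subseteq N$. By (S), $p(G)\leq h=p(F)$. So
$F=G$ is semi-stable.

Suppose that $N\neq0$. As $0\neq F/N\subseteq E$, we have $p(F/N)\leq h$ and hence
$p(N)\geq h$. Thus $N$ is semi-stable with $p(N)=h$. Take a Jordan--H\"older filtration $(F_i)$
of $F$ at level $n$, and the least $i$ with $N\subseteq F_i$. The map $N\to F_i/F_{i-1}$ is
non-zero, and its target is stable by $(*_h)$. By (S) it is surjective. So $N$ has a non-zero
quotient of level $n$, a contradiction.
\end{proof}

\subsection{The moduli stack and its moduli space}

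\begin{proof}[Proof of Theorem B]
(i) By descent of quasi-coherent sheaves, $\mc{M}^{ss}$ is a stack. Let
$\mc{M}_n\subseteq\mc{M}^{ss}$ be the full substack of families of level $n$. By Proposition
\ref{levels}(a), it is the disjoint union over $H$ of the stacks of Theorem A for
$Q=\frac1n\bb{N}^r$. So it is an Artin stack locally of finite type, and its $n$-stable locus
$\mc{M}^s_n$ is open.

Let $E$ be a semi-stable family over an affine scheme $T$. The map
$\varepsilon\colon S_0E\to E$ commutes with base change. Up to twists by line bundles, it
consists of finitely many maps between finitely presented $T$-flat sheaves on the projective
$T$-scheme $X_T$. Therefore the set $T_n$ of points $t$ at which $\varepsilon_t$ is an
isomorphism is open, and $\varepsilon$ is an isomorphism over $T_n$. This says that
$T\times_{\mc{M}^{ss}}\mc{M}_n=T_n$.

So the $\mc{M}_n$ are open substacks. They form a directed system, and they cover $\mc{M}^{ss}$
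because every family over an affine base has a level. Hence $\mc{M}^{ss}$ is an Artin stack
locally of finite type. By Proposition \ref{levels}(b) we have
$\mc{M}^s\cap\mc{M}_n=\mc{M}^s_{2n}\cap\mc{M}_n$, so $\mc{M}^s$ is open.

(ii) If the fibers of $E$ have reduced Hilbert polynomial $h$, Proposition \ref{numerical}
gives
\[
T_n=\{t\in T\mid\chi(S_0E_t)=\chi(E_t)\}.
\]
Both polynomials are locally constant in $t$, since the pieces of $E$ are flat over $T$. So
$\mc{M}_n\cap\mc{M}^{ss}_h$ is open and closed in $\mc{M}^{ss}_h$.

The stack $\mc{M}^{ss}_h$ is locally noetherian, so it is the disjoint union of its connected
components. Each component $\mc{C}$ meets some $\mc{M}_n$. It is therefore a connected
component of one of the stacks $\mc{M}^{ss}_H$ of Theorem A for $Q=\frac1n\bb{N}^r$, and by
$(*_h)$ its stable locus is $\mc{C}\cap\mc{M}^s_H$. The stack $\mc{M}^{ss}_H$ and the scheme
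$M^{ss}_H$ have the same global functions, hence the same idempotents. So $\mc{C}$ is the
preimage of an open and closed subscheme $M_{\mc{C}}\subseteq M^{ss}_H$. By Theorem A,
$M_{\mc{C}}$ is projective, it is an adequate (in characteristic $0$, good) moduli space for
$\mc{C}$, and the stable locus of $\mc{C}$ is a $\bb{G}_m$-gerbe over an open subscheme of it.
The disjoint union of the $M_{\mc{C}}$ is the required $M^{ss}_h$. The last assertion follows
by taking the disjoint union over $h$.

(iii) This is Proposition \ref{levels}(c).
\end{proof}

\begin{rmk}
Level $2n$ cannot be replaced by level $n$ in Proposition \ref{levels}(b). On the standard log
point, the sheaf of level $1$ with all pieces equal to $K$ is $1$-stable, but its pieces with
indices in $[\frac12,1)+\bb{Z}$ form a proper subsheaf with the same reduced Hilbert
polynomial. The argument for the openness of $\mc{M}^s$ in \cite[Section 4.3]{talpo} uses the
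equality $\mc{M}^s\cap\mc{M}_n=\mc{M}^s_n$, which requires stability to be preserved by
pullback. Proposition \ref{levels}(b) covers the general case.
\end{rmk}

\end{document}
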